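\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\va}{\bm{a}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\out}{\pi^{\mathrm{output}}}
\newcommand{\nrm}[1]{\|#1\|_{\Lambda^{-1}}}

\title{Offline congestion games: Why Hoeffding's inequality\\ and a sign flip are enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the results of Jiang, Cui, Xiong, Fazel and Du on learning a Nash equilibrium (NE) of a congestion game from offline data. For facility-level feedback, a short calculation improves their bound. For agent-level and game-level feedback, we replace the self-normalized martingale inequality and the determinant estimate by a union bound over binary vectors. Their three impossibility theorems all follow from negating the rewards of a small game, with equal or better constants and without computing an equilibrium. Lastly, we show that the agent-level and game-level upper bounds are false as printed, because their proof assumes a unit noise level that the model does not guarantee. We prove them at every noise level, and at level one we recover the printed bounds without their $\log n$ term.
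\end{abstract}

\section{Introduction}

In a congestion game, each player picks a set of facilities, and the reward of a facility depends on how many players pick it \citep{rosenthal}. An offline learner receives a record of past play and must propose an approximate Nash equilibrium (NE). Its success depends on which joint actions were recorded and on how finely the rewards were reported.

\citet{jiang} study records that report rewards per facility, per agent, or for the whole game. Their main result matches these three types of feedback with three coverage assumptions. Each assumption gives polynomial sample complexity for its own type of feedback, and the first two no longer suffice when the feedback is one step coarser. The upper bounds rest on a self-normalized martingale inequality, a determinant estimate and a binomial concentration lemma, all imported from other works. The lower bounds examine the equilibria of six games. This leads to the following question:
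\begin{center}
\emph{Can the whole classification be proved directly from scalar tail bounds?}
\end{center}
We show that it can. The only outside result we use, apart from the existence of an NE, is Hoeffding's lemma.

\subsection{Main Contributions}

Our Theorems 1--7 correspond to Theorems 1--7 of \citet{jiang}. Table~\ref{tab:summary} compares them.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
\toprule
& \multicolumn{2}{c|}{Upper bound on the gap} & \multicolumn{2}{c}{Gap in the hard instance}\\
Feedback & Jiang et al. & Here & Jiang et al. & Here\\
\midrule
Facility-level & $8F\iota C\sqrt{(m+1)/n}$ & $4F\iota\sqrt{mC/n}$ & $1/2$ & $1/2$\\
Agent-level & $4\sqrt{mF\beta/(Cn)}$ & $4\sigma\sqrt{mF\beta/(Cn)}$ & $1/8$ & $1/2$\\
Game-level & $4\sqrt{mF\beta/(Cn)}$ & $4\sigma\sqrt{mF\beta/(Cn)}$ & $1/4$ & $1/2$\\
\bottomrule
\end{tabular}
\caption{There are $m$ players, $F$ facilities and $n$ episodes. $C$ is the coverage coefficient of the row, with $C\ge1$ in the first row, and $\iota,\beta$ are confidence parameters. The earlier proof of the last two rows needs noise level $\sigma=1$. Our proof allows the earlier values of $\beta$, and also a smaller value independent of $n$.}
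\label{tab:summary}
\end{table}

\noindent\textbf{1. Upper bounds without martingales.} The recorded actions do not depend on the recorded rewards, so we may condition on them. The random error of each estimated reward is then a fixed linear combination of the noise. There are at most $2^{mF}$ such combinations, and the original bonus is already large enough to pay for a union bound over all of them. Appendices~\ref{app:facility} and~\ref{app:linear} contain the complete proofs of all three upper bounds.

\medskip
\noindent\textbf{2. One argument for three impossibility theorems.} If every recorded reward is zero, a game cannot be told apart from its negative, and no policy is close to equilibrium in both. Each theorem then only asks for a choice of action sets and exploration policy.

\medskip
\noindent\textbf{3. Two corrections.} The printed Theorems 5 and 7 omit the noise level. The printed game-level bonus also contains a maximum over players that the original proof does not treat. Appendix~\ref{app:calc} shows by counterexample that both corrections are necessary. It also recovers the printed agent-level bound for every game by changing the bonus. These additions are separate from the main proof.

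\subsection{Motivating Examples}

The two ideas can be seen in concrete terms.

\begin{example}[{\bf Counting features}]
A driver's mean travel time is determined by a checklist that says, for each road and each load, whether she uses that road at that load. There are at most $2^{mF}$ checklists. Controlling the estimation error of all of them adds only a term of order $\sqrt{mF}$ to the confidence radius.
\end{example}

\begin{example}[{\bf Cancelling rewards}]
A firm always runs two advertisements together, and its total profit from them is zero. One may earn a dollar while the other loses a dollar, or the reverse. Further records of the same kind never reveal which one to keep.
\end{example}

\subsection{Related Work}

\paragraph{Congestion Games and Offline Games.} The model, assumptions and estimators below are those of \citet{jiang}, which is the closest work. The binary features come from the online algorithm of \citet{cuionline}, whose confidence radius does include a factor for summed rewards. Surrogate minimization is due to \citet{cuidu}. It was extended to general function classes by \citet{zhang} and applied to coalition formation by \citet{cohen}. Our proof of Theorem~\ref{thm:gap} is a condensed form of the argument in these papers. Our simplifications concern the statistical estimates and the hard instances.

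\paragraph{Offline Bandits and Concentration.} The individual tools we use are standard. Fixed-design regression bounds combined with a union bound appear in \citet[Chapters 20 and 22]{ls}, and \citet{li} use fixed-design bounds for offline linear bandits. Our estimate for visit counts is a version of \citet[Lemma A.1]{xie}, proved here by Markov's inequality. The lower bounds use Le Cam's two-point method, as the original ones do. The optional Proposition~\ref{prop:mean} uses the bonus of the $\ell_2$ rule in \citet{li} and the Gaussian averaging argument of \citet{hsu}.

\section{Preliminary}\label{sec:prelim}

\subsection{Congestion Game}

\textbf{Rewards and Features.} There are $m$ players and a set $\gF$ of $F$ facilities. Player $i$ has an action set $\gA_i\subseteq2^{\gF}$. For a joint action $\va=(a_1,\dots,a_m)$, the load $n^f(\va)$ counts the players with $f\in a_i$. A facility $f$ with load $\ell\ge1$ draws a reward in $[-1,1]$, independently of the other facilities, from a law that depends only on $(f,\ell)$ and has mean $\theta_{f,\ell}$. Each player receives the sum of the rewards of her facilities.

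Put $d=mF$ and index $\mathbb{R}^d$ by $\gF\times[m]$. Let $A_i(\va)\in\{0,1\}^d$ be the indicator vector of $\{(f,n^f(\va)):f\in a_i\}$. The mean reward of player $i$ is $r_i(\va)=\langle A_i(\va),\theta\rangle$, and $\|\theta\|\le\sqrt d$.

\medskip
\noindent\textbf{Equilibria.} A policy $\pi$ is a product distribution on joint actions. We write $(a_i,\pi_{-i})$ for the policy in which player $i$ switches to $a_i$, and set
\[
V_i^\pi=\E_{\va\sim\pi}\,r_i(\va),\qquad \Gap(\pi)=\max_{i,\,a_i\in\gA_i}\big[V_i^{a_i,\pi_{-i}}-V_i^\pi\big].
\]
An NE is a policy with gap zero. Every congestion game has one \citep{rosenthal}.

\medskip
\noindent\textbf{Feedback.} An episode records the joint action and one of the following.\\
$\bullet$ \textbf{Facility-level feedback:} the reward of every facility in use.\\
$\bullet$ \textbf{Agent-level feedback:} the reward of every player.\\
$\bullet$ \textbf{Game-level feedback:} the sum of the players' rewards.\\
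Each type determines the next. Hence upper bounds carry over to finer feedback, and impossibility results carry over to coarser feedback.

\subsection{Offline Matrix Game}

\textbf{Data.} The dataset consists of $n\ge1$ independent episodes. Their joint actions $\va^1,\dots,\va^n$ are drawn from an exploration policy $\rho$, which need not be a product distribution. Fix $\delta\in(0,1)$ and let $\iota=2\log(4(m+1)F/\delta)$.

Hoeffding's lemma \citep{hoeffding} states that a centered variable $\xi$ with values in an interval of length $2$ satisfies $\E e^{\lambda\xi}\le e^{\lambda^2/2}$ for all real $\lambda$. We combine it with the following consequence of Markov's inequality: for $v,t\ge0$,
\begin{equation}\label{eq:tail}
\E e^{\lambda Z}\le e^{\lambda^2v^2/2}\ \text{ for all }\lambda\in\mathbb{R}
\quad\Longrightarrow\quad \Pr(|Z|>vt)\le2e^{-t^2/2}.
\end{equation}

\noindent\textbf{Surrogate Minimization.} Given an estimate $\widehat\theta$ and bonuses $b_i(\va)\ge0$, define
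\[
\widehat V_i^\pi=\E_{\va\sim\pi}\langle A_i(\va),\widehat\theta\rangle,\qquad B_i^\pi=\E_{\va\sim\pi}\,b_i(\va).
\]
The algorithm of \citet{jiang} returns a policy $\out$ that minimizes
\[
S(\pi)=\max_{i,\,a_i\in\gA_i}\Big[\big(\widehat V_i^{a_i,\pi_{-i}}+B_i^{a_i,\pi_{-i}}\big)-\big(\widehat V_i^\pi-B_i^\pi\big)\Big].
\]
We call the bonuses \emph{valid} if $|\langle A_i(\va),\widehat\theta-\theta\rangle|\le b_i(\va)$ for all $i$ and $\va$.

\begin{theorem}\label{thm:gap}
If the bonuses are valid, then for every NE $\pi^*$,
\[
\Gap(\out)\le2\max_{i,a_i}\Big[B_i^{a_i,\pi^*_{-i}}+B_i^{\pi^*}\Big]\le4\max_{i,a_i}B_i^{a_i,\pi^*_{-i}}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:facility}. For each upper bound, it remains to check validity and to bound the mean bonus of a deviation from $\pi^*$.

\medskip
\noindent\textbf{Sign Flip.} Call a class of pairs (game, $\rho$) \emph{unlearnable} from a type of feedback if, for every $n$ and every possibly randomized algorithm, some pair in the class makes the expected gap of the output at least $1/2$.

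All our hard instances have two players and two facilities $f,g$. Given the action sets and a sign $s\in\{1,-1\}$, let $M_s$ be the game in which, at every load, $f$ pays exactly $s$ and $g$ pays exactly $-s$.

\begin{lemma}\label{lem:flip}
Suppose that $\varnothing,\{f\}\in\gA_1$ and that no nonzero reward is ever recorded under $\rho$ in $M_1$ or $M_{-1}$. Then every class containing $(M_1,\rho)$ and $(M_{-1},\rho)$ is unlearnable.
\end{lemma}
\begin{proof}
If a policy gives player 1 value $v$ in $M_1$, it gives her $-v$ in $M_{-1}$. Switching to $\{f\}$ gains $1-v$ in $M_1$, and switching to $\varnothing$ gains $v$ in $M_{-1}$. So the two gaps of any policy sum to at least $1$. The data, and hence the output, have the same law in both games. Taking expectations finishes the proof.
\end{proof}

\section{Offline Congestion Game with Facility-level Feedback}\label{sec:facility}

For $0\le\ell\le m$, write $d_f^\pi(\ell)=\Pr_{\va\sim\pi}(n^f(\va)=\ell)$, and define $d_f^\rho(\ell)$ in the same way.

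\begin{assumption}[One-Unit Deviation]\label{as:facility}
For some NE $\pi^*$ and some finite $C$, we have $d_f^{a_i,\pi^*_{-i}}(\ell)\le C\,d_f^\rho(\ell)$ for all $i$, $a_i\in\gA_i$, $f$ and $\ell$. The least such $C$ for this $\pi^*$ is denoted by $C_{\mathrm{facility}}$.
\end{assumption}

Equivalently, $\rho$ covers every configuration $(f,\ell)$ that a unilateral deviation from $\pi^*$ can produce. Summing over $\ell$ shows that $C_{\mathrm{facility}}\ge1$. We first show that a single missing configuration can prevent learning.

\begin{theorem}\label{thm:facilitylower}
The class of pairs that satisfy Assumption~\ref{as:facility} at all but at most one configuration is unlearnable from facility-level feedback.
\end{theorem}
\begin{proof}
Take $\gA_1=\{\varnothing,\{f\}\}$ and $\gA_2=\{\varnothing\}$, and let $\rho$ always play $(\varnothing,\varnothing)$. The only attainable configuration that $\rho$ misses is $(f,1)$. No reward is recorded, so Lemma~\ref{lem:flip} applies.
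\end{proof}

For $j=(f,\ell)\in\gF\times[m]$, let $N_j$ count the episodes in which $f$ has load $\ell$. Let $\widehat\theta_j$ be the average reward of $f$ over these episodes, or $0$ if there are none. With $N\vee1=\max\{N,1\}$, the bonus is
\[
b_i(\va)=\sum_j[A_i(\va)]_j\sqrt{\frac{\iota}{N_j\vee1}}.
\]

\begin{theorem}\label{thm:facility}
Under Assumption~\ref{as:facility}, with probability at least $1-\delta$,
\[
\Gap(\out)\le4F\iota\sqrt{\frac{mC_{\mathrm{facility}}}{n}}.
\]
If $\pi^*$ is deterministic, the factor $m$ can be dropped.
\end{theorem}

Since $C_{\mathrm{facility}}\ge1$, this implies the original bound in Table~\ref{tab:summary}. The proof, in Appendix~\ref{app:facility}, controls each count through the expectation of $2^{-N_j}$ and then applies Cauchy--Schwarz.

\section{Offline Congestion Game with Agent-level Feedback}\label{sec:agent}

\subsection{Impossibility Result}

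Once rewards are summed within an action, two covered facilities can cancel each other.

\begin{theorem}\label{thm:agentlower}
The class of pairs that satisfy Assumption~\ref{as:facility} is unlearnable from agent-level feedback.
\end{theorem}
\begin{proof}
Take $\gA_1=2^{\{f,g\}}$ and $\gA_2=\{\varnothing\}$, and let $\rho$ be uniform on $(\varnothing,\varnothing)$ and $(\{f,g\},\varnothing)$. Every attainable configuration is covered. Every player's reward is zero, so Lemma~\ref{lem:flip} applies.
\end{proof}

\subsection{Solution via a Union Bound}

Stack the recorded rewards in a vector $Y$, and stack the corresponding features $A_i(\va^k)^\top$ as the rows of a matrix $X$. Write $Y=X\theta+\eta$. The ridge estimate is
\begin{equation}\label{eq:ridge}
\widehat\theta=\Lambda^{-1}X^\top Y,\qquad\Lambda=I+X^\top X.
\end{equation}
The matrices $X$ and $\Lambda$ depend only on the joint actions. We write $\|x\|_H^2=x^\top Hx$.

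\begin{assumption}[Weak Covariance Domination]\label{as:agent}
For some NE $\pi^*$ and some $C=C_{\mathrm{agent}}>0$,
\begin{equation}\label{eq:dom}
\Lambda\succeq I+nC\,\E_{\va\sim(a_i,\pi^*_{-i})}\big[A_i(\va)A_i(\va)^\top\big]\qquad\text{for all $i$ and $a_i\in\gA_i$.}
\end{equation}
\end{assumption}

\begin{definition}\label{def:noise}
The feedback has noise level $\sigma\ge1$ if, given the joint actions, $\E e^{\langle w,\eta\rangle}\le e^{\sigma^2\|w\|^2/2}$ for every vector $w$.
\end{definition}

In every game, agent-level feedback has noise level $\sqrt{mF}$ (Proposition~\ref{prop:noise}). We use the bonus
\begin{equation}\label{eq:bonus}
b_i(\va)=\sigma\sqrt\beta\,\nrm{A_i(\va)},\qquad\text{with any $\beta$ such that}\quad\sqrt\beta\ge2\sqrt d+\sqrt{d\log2+\iota}.
\end{equation}
The value in \citet{jiang} has $\log(1+n)$ in place of $\log2$, so it is allowed.

\begin{theorem}\label{thm:agent}
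Let the agent-level feedback have noise level $\sigma$. Conditionally on any joint actions that satisfy Assumption~\ref{as:agent}, with probability at least $1-\delta$,
\[
\Gap(\out)\le4\sigma\sqrt{\frac{mF\beta}{C_{\mathrm{agent}}\,n}}.
\]
If $\pi^*$ is deterministic, the factor $mF$ can be dropped.
\end{theorem}

The proof, in Appendix~\ref{app:linear}, applies (\ref{eq:tail}) once for each vector in $\{0,1\}^d$.

\begin{remark}\label{rem:agent}
At $\sigma=1$, these are the algorithm and the bound of \citet{jiang}. Their proof invokes \citet[Theorem 20.5]{ls}, which requires each noise term to be $1$-sub-Gaussian given the earlier ones. With the joint actions fixed, that hypothesis gives Definition~\ref{def:noise} with $\sigma=1$. Sums of shared facility rewards need not satisfy it, and without it the printed theorem is false (Proposition~\ref{prop:counter}).

The printed \emph{bound} can nevertheless be attained in every game. For deterministic $\pi^*$, take $\sigma=\sqrt{mF}$ in Theorem~\ref{thm:agent}. For mixed $\pi^*$, use the bonus of Proposition~\ref{prop:mean}.
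\end{remark}

\section{Offline Congestion Game with Game-level Feedback}\label{sec:game}

Once rewards are also summed over players, the cancellation can take place between two players.

\begin{theorem}\label{thm:gamelower}
The class of pairs that satisfy Assumption~\ref{as:agent} is unlearnable from game-level feedback.
\end{theorem}
\begin{proof}
Take $\gA_1=\{\varnothing,\{f\}\}$ and $\gA_2=\{\{g\}\}$, and let $\rho$ always play $(\{f\},\{g\})$. The only nonzero features in this game are the unit vectors $e_{f,1}$ and $e_{g,1}$. Each occurs $n$ times as a row of the agent-level matrix $X$, so (\ref{eq:dom}) always holds with $C=1$. The total reward is zero, so Lemma~\ref{lem:flip} applies.
\end{proof}

For the upper bound, let $Y$ list the $n$ total rewards, and let the $k$th row of $X$ be $\sum_iA_i(\va^k)^\top$. Define $\eta$, $\Lambda$, $\widehat\theta$ and $b_i$ from this pair as in Section~\ref{sec:agent}. In every game, this feedback has noise level $m\sqrt F$ (Proposition~\ref{prop:noise}).

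\begin{assumption}[Strong Covariance Domination]\label{as:game}
The game-level matrix $\Lambda$ satisfies (\ref{eq:dom}) for some NE $\pi^*$ and some $C=C_{\mathrm{game}}>0$.
\end{assumption}

\begin{theorem}\label{thm:game}
Let the game-level feedback have noise level $\sigma$. Conditionally on any joint actions that satisfy Assumption~\ref{as:game}, with probability at least $1-\delta$,
\[
\Gap(\out)\le4\sigma\sqrt{\frac{mF\beta}{C_{\mathrm{game}}\,n}}.
\]
If $\pi^*$ is deterministic, the factor $mF$ can be dropped.
\end{theorem}

\begin{remark}
The game-level $\beta$ of \citet{jiang} has $\log(1+nm)$ in place of $\log2$, so $\sigma=1$ again gives their bound. Their displayed bonus takes a maximum of $\nrm{A_i(\va)}$ over players. Their proof bounds only the deviating player's term, as in (\ref{eq:bonus}), and the theorem fails if the maximum is kept (Proposition~\ref{prop:max}). Without any restriction on the noise, our best guarantee is $\sqrt m$ times the printed bound (Proposition~\ref{prop:mean}).
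\end{remark}

\section{Conclusion}

We proved the coverage results for offline congestion games with scalar tail bounds and one symmetry. Conditioning on the recorded actions reduces the regression analysis to a finite union bound, and negating the rewards gives every separation. The conditioning uses the independence of the episodes, so the argument does not extend as it stands to adaptively collected data.

\begin{thebibliography}{11}

\bibitem[Cohen(2026)]{cohen}
Saar Cohen.
\newblock Offline learning of Nash stable coalition structures with possibly overlapping coalitions.
\newblock arXiv:2602.14321, 2026.

\bibitem[Cui and Du(2022)]{cuidu}
Qiwen Cui and Simon S. Du.
\newblock Provably efficient offline multi-agent reinforcement learning via strategy-wise bonus.
\newblock arXiv:2206.00159, 2022.

\bibitem[Cui et~al.(2022)]{cuionline}
Qiwen Cui, Zhihan Xiong, Maryam Fazel, and Simon S. Du.
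\newblock Learning in congestion games with bandit feedback.
\newblock \emph{Advances in Neural Information Processing Systems}, 35, 2022.

\bibitem[Hoeffding(1963)]{hoeffding}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Hsu et~al.(2012)]{hsu}
Daniel Hsu, Sham M. Kakade, and Tong Zhang.
\newblock A tail inequality for quadratic forms of subgaussian random vectors.
\newblock \emph{Electronic Communications in Probability}, 17(52):1--6, 2012.

\bibitem[Jiang et~al.(2022)]{jiang}
Haozhe Jiang, Qiwen Cui, Zhihan Xiong, Maryam Fazel, and Simon S. Du.
\newblock Offline congestion games: How feedback type affects data coverage requirement.
\newblock arXiv:2210.13396, 2022.

\bibitem[Lattimore and Szepesv\'ari(2020)]{ls}
Tor Lattimore and Csaba Szepesv\'ari.
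\newblock \emph{Bandit Algorithms}.
\newblock Cambridge University Press, 2020.

\bibitem[Li et~al.(2022)]{li}
Gene Li, Cong Ma, and Nathan Srebro.
\newblock Pessimism for offline linear contextual bandits using $\ell_p$ confidence sets.
\newblock arXiv:2205.10671, 2022.

\bibitem[Rosenthal(1973)]{rosenthal}
Robert W. Rosenthal.
\newblock A class of games possessing pure-strategy Nash equilibria.
\newblock \emph{International Journal of Game Theory}, 2(1):65--67, 1973.

\bibitem[Xie et~al.(2021)]{xie}
Tengyang Xie, Nan Jiang, Huan Wang, Caiming Xiong, and Yu Bai.
\newblock Policy finetuning: Bridging sample-efficient offline and online reinforcement learning.
\newblock \emph{Advances in Neural Information Processing Systems}, 34, 2021.

\bibitem[Zhang et~al.(2023)]{zhang}
Yuheng Zhang, Yu Bai, and Nan Jiang.
\newblock Offline learning in Markov games with general function approximation.
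\newblock arXiv:2302.02571, 2023.

\end{thebibliography}

\appendix

\section{Omitted Proofs in Sections~\ref{sec:prelim} and~\ref{sec:facility}}\label{app:facility}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Validity gives $|\widehat V_i^\pi-V_i^\pi|\le B_i^\pi$ for all $i$ and $\pi$. Comparing the definitions of $S$ and $\Gap$ term by term yields
\[
\Gap(\pi)\le S(\pi)\le\Gap(\pi)+2\max_{i,a_i}\big[B_i^{a_i,\pi_{-i}}+B_i^\pi\big].
\]
The first claim follows from $S(\out)\le S(\pi^*)$ and $\Gap(\pi^*)=0$. The second holds because $B_i^{\pi^*}$ is an average of the numbers $B_i^{a_i,\pi^*_{-i}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facility}]
\emph{Validity and counts.} Fix $j=(f,\ell)$ and put $p_j=d_f^\rho(\ell)$. We claim that each of the inequalities
\begin{equation}\label{eq:two}
|\widehat\theta_j-\theta_j|\le\sqrt{\frac{\iota}{N_j\vee1}},\qquad np_j\le\iota\,(N_j\vee1)
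\end{equation}
fails with probability at most $2e^{-\iota/2}$. The first holds when $N_j=0$ because $\iota\ge1$. Otherwise it follows from Hoeffding's lemma and (\ref{eq:tail}) with $v=N_j^{-1/2}$, given the joint actions. For the second, note that $\E\,2^{-N_j}=(1-p_j/2)^n\le e^{-np_j/2}$. By Markov's inequality, $2^{-N_j}\le\frac12e^{(\iota-np_j)/2}$ except with probability at most $2e^{-\iota/2}$. Taking logarithms and using $\iota\ge2\log2$ gives
\[
np_j\le\iota+2(N_j-1)\log2\le\iota\,(N_j\vee1).
\]
Since $4de^{-\iota/2}\le\delta$, with probability at least $1-\delta$ both parts of (\ref{eq:two}) hold for all $j$. The bonuses are then valid.

\emph{Mean bonus.} Let $C=C_{\mathrm{facility}}$, $\pi=(a_i,\pi^*_{-i})$ and $q=\E_{\va\sim\pi}A_i(\va)$. Then $\sum_jq_j\le F$ and $q_j\le Cp_j\le C\iota(N_j\vee1)/n$. By Cauchy--Schwarz,
\[
B_i^\pi=\sum_jq_j\sqrt{\frac{\iota}{N_j\vee1}}\le\iota\sqrt{\frac Cn}\sum_j\sqrt{q_j}\le\iota\sqrt{\frac{CdF}{n}}=F\iota\sqrt{\frac{mC}{n}}.
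\]
If $\pi^*$ is deterministic, then $q$ is binary and $\sum_j\sqrt{q_j}\le F$. Theorem~\ref{thm:gap} gives both conclusions.
\end{proof}

\section{Omitted Proofs in Sections~\ref{sec:agent} and~\ref{sec:game}}\label{app:linear}

\begin{proof}[Proof of Theorems~\ref{thm:agent} and~\ref{thm:game}]
\emph{Validity.} Condition on the joint actions. Fix $x\in\{0,1\}^d$ and put $w=X\Lambda^{-1}x$. By (\ref{eq:ridge}),
\[
\langle x,\widehat\theta-\theta\rangle=\langle w,\eta\rangle-x^\top\Lambda^{-1}\theta.
\]
From $\Lambda\succeq I$ and Cauchy--Schwarz we get $|x^\top\Lambda^{-1}\theta|\le\sqrt d\,\nrm{x}$. From $\Lambda\succeq X^\top X$ we get $\|w\|\le\nrm{x}$. Apply (\ref{eq:tail}) to $\langle w,\eta\rangle$ with $t=\sqrt{2d\log2+\iota}$, and take a union bound over $x$. Except with probability at most $2^{d+1}e^{-t^2/2}=2e^{-\iota/2}\le\delta$,
\[
|\langle x,\widehat\theta-\theta\rangle|\le(\sqrt d+\sigma t)\nrm{x}\le\sigma\sqrt\beta\,\nrm{x}\qquad\text{for all }x\in\{0,1\}^d.
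\]
The last step uses $\sigma\ge1$ and $t\le\sqrt d+\sqrt{d\log2+\iota}$. Every $A_i(\va)$ is binary, so the bonuses are valid.

\emph{Mean bonus.} Let $\pi=(a_i,\pi^*_{-i})$ and $\Sigma=\E_{\va\sim\pi}[A_i(\va)A_i(\va)^\top]$. By (\ref{eq:dom}), all eigenvalues of $\Lambda^{-1/2}\Sigma\Lambda^{-1/2}$ are at most $1/(Cn)$. Hence
\[
(B_i^\pi)^2\le\E_{\va\sim\pi}\,b_i(\va)^2=\sigma^2\beta\operatorname{tr}\big(\Lambda^{-1/2}\Sigma\Lambda^{-1/2}\big)\le\frac{\sigma^2\beta\operatorname{rank}\Sigma}{Cn}.
\]
The rank is at most $d=mF$, and at most $1$ if $\pi^*$ is deterministic. Theorem~\ref{thm:gap} gives both conclusions.
\end{proof}

\section{Omitted Calculations in Sections~\ref{sec:agent} and~\ref{sec:game}}\label{app:calc}

Theorems 1--7 are now proved. This appendix supports the remarks that compare them with the printed statements.

\begin{proposition}\label{prop:noise}
In every game, agent-level feedback has noise level $\sqrt{mF}$ and game-level feedback has noise level $m\sqrt F$.
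\end{proposition}
\begin{proof}
Given the joint actions, $\langle w,\eta\rangle=\sum_{k,f}c_{k,f}\xi_{k,f}$, where the $\xi_{k,f}$ are the independent centered facility rewards. For agent-level feedback, $c_{k,f}=\sum_{i:f\in a_i^k}w_{k,i}$, so $\sum c_{k,f}^2\le mF\|w\|^2$. For game-level feedback, $c_{k,f}=n^f(\va^k)w_k$, so $\sum c_{k,f}^2\le m^2F\|w\|^2$. Now apply Hoeffding's lemma to each term.
\end{proof}

\begin{proposition}\label{prop:counter}
Take either value of $\beta$ from \citet{jiang}. If $\sigma$ is replaced by $1$ in the bonus and in the conclusion, regardless of the noise, then Theorems~\ref{thm:agent} and~\ref{thm:game} are both false.
\end{proposition}
\begin{proof}
Take two players with action sets $\{\varnothing,\gF\}$, where $F$ is large. At load $2$, each facility pays $1$. At load $1$, it pays $-1$ with probability $1/4$ and $1$ otherwise. Then $(\gF,\gF)$ is an NE, and $(\varnothing,\varnothing)$ has gap $F/2$. Let $n=F$ and $\delta=4^{-F}/3$, so that $\beta=O(F\log F)$. Let $\rho$ play $(\gF,\varnothing)$ with probability $1/n$ and $(\gF,\gF)$ otherwise.

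With probability $(1-1/n)^{n-1}4^{-F}>\delta$, exactly one episode plays $(\gF,\varnothing)$ and all its facilities pay $-1$. Given such joint actions, the conditional probability is $4^{-F}$, which also exceeds $\delta$. Work on this event, and let $x_\ell$ be the indicator vector of $\gF\times\{\ell\}$. Then
\[
\Lambda=I+x_1x_1^\top+c(n-1)x_2x_2^\top,
\]
with $c=2$ for agent-level feedback and $c=4$ for game-level feedback. So (\ref{eq:dom}) holds at $(\gF,\gF)$ with $C=1$.

Since $\Lambda x_1=(F+1)x_1$, a player who uses $\gF$ alone has estimated reward $-F^2/(F+1)$ and bonus at most $\sqrt\beta$. Their sum is negative for large $F$, so $S(\varnothing,\varnothing)=0$. Every other policy has $S(\pi)\ge2\max_iB_i^\pi>0$. The output is therefore $(\varnothing,\varnothing)$. Its gap $F/2$ exceeds the claimed bound $4\sqrt{2\beta}=O(\sqrt{F\log F})$.
\end{proof}

\begin{proposition}\label{prop:max}
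With the printed game-level bonus $\sqrt\beta\max_{j\in[m]}\nrm{A_j(\va)}$, Theorem~\ref{thm:game} fails even for deterministic rewards.
\end{proposition}
\begin{proof}
Take two players with action sets $\{\varnothing,\{f\}\}$, and one facility $f$ that pays $1$ at load $1$ and $0$ at load $2$. Let $\rho$ always play the NE $(\{f\},\{f\})$. Then (\ref{eq:dom}) holds with $C=4$, and $\widehat\theta=0$. The bonus is $0$ at load $0$, equals $\sqrt\beta$ at load $1$, and is positive at load $2$. Thus $S(\varnothing,\varnothing)=\sqrt\beta$.

Suppose the players use $f$ with probabilities $p$ and $q$. If $pq>0$, the deviations of player 1 give
\[
S(\pi)>\sqrt\beta\,\big[\max\{q,1-q\}+p(1-q)+(1-p)q\big]\ge\sqrt\beta.
\]
If exactly one of $p,q$ is positive, that player's deviation to $\{f\}$ gives $S(\pi)\ge(1+p+q)\sqrt\beta>\sqrt\beta$. So the output is $(\varnothing,\varnothing)$ for every $n$. Its gap is $1$, while the claimed bound tends to zero.
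\end{proof}

\begin{proposition}\label{prop:mean}
In the setting of Theorem~\ref{thm:agent} or~\ref{thm:game}, define $S$ using $B_i^\pi=\sigma\sqrt\beta\,\nrm{\E_{\va\sim\pi}A_i(\va)}$. Then, for deterministic or mixed $\pi^*$, with probability at least $1-\delta$,
\[
\Gap(\out)\le4\sigma\sqrt{\beta/(Cn)}.
\]
\end{proposition}
\begin{proof}
Given the joint actions, $Z=\Lambda^{-1/2}X^\top\eta/\sigma$ satisfies $\E e^{\langle u,Z\rangle}\le e^{\|u\|^2/2}$ for all $u$. Averaging over $u\sim N(0,\lambda I)$ with $0<\lambda<1$ gives $\E e^{\lambda\|Z\|^2/2}\le(1-\lambda)^{-d/2}$. By Markov's inequality and $-\log(1-\lambda)\le\lambda/(1-\lambda)$, with probability at least $1-\delta$,
\[
\|Z\|^2\le\frac{\iota}{\lambda}+\frac{d}{1-\lambda}=(\sqrt\iota+\sqrt d)^2\qquad\text{for }\lambda=\frac{\sqrt\iota}{\sqrt\iota+\sqrt d}.
\]
On this event, $\|\widehat\theta-\theta\|_\Lambda\le\sigma\|Z\|+\sqrt d\le\sigma\sqrt\beta$, so $|\widehat V_i^\pi-V_i^\pi|\le B_i^\pi$ for all $i$ and $\pi$. Since $B_i^\pi$ is convex in $\pi_i$, the proof of Theorem~\ref{thm:gap} still applies. Finally, let $\pi=(a_i,\pi^*_{-i})$ and $q=\E_{\va\sim\pi}A_i(\va)$. Then $qq^\top\preceq\E_{\va\sim\pi}[A_i(\va)A_i(\va)^\top]\preceq\Lambda/(Cn)$, and therefore $\nrm{q}^2\le1/(Cn)$.
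\end{proof}

\end{document}
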